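\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inst}{Inst}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}

\title{Between Monoculture and Polyculture:\\ When Matching Markets Correct Correlated Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching market inherits the errors of an algorithm that every firm shares, yet it can filter out errors that firms make independently. Real firms lie between these extremes: their tools share vendors, data, and foundation models, and they disagree about which applicants they want.

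We characterize when a market corrects such errors, allowing arbitrary capacities and arbitrary preferences on both sides. (1) For every joint distribution of errors, one index determines, up to a polynomial, how far the outcome can be from stable under \emph{true} preferences. (2) For Gaussian errors with any covariance, applicant preferences are irrelevant in the limit: a single variance decides whether a common-value market hires the best applicants. (3) If the covariances are nonnegative, the market corrects its errors if and only if the capacity-weighted \emph{average} of the firms' errors vanishes. We obtain the optimal worst-case rate, and we extend the positive results to finite markets in which each firm may have just one position.
\end{abstract}

\section{Introduction}

How different must firms' evaluations be before a market stops repeating their mistakes? \citet{kleinberg2021} showed that two firms can hire better with separate evaluations than with one more accurate shared algorithm. \citet{peng2023} found that this effect becomes complete in large markets. Under \emph{polyculture}, where errors are independent and light-tailed, a stable matching selects exactly the best applicants as the number of firms grows. Under \emph{monoculture}, where errors are identical, additional firms do not help at all.

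Neither case describes the markets that motivate this literature. Algorithms share components \citep{bommasani2022}, many employers screen through the same vendor \citep{bommasani2026}, and different language models make correlated mistakes \citep{kim2025}. The practical question is where such a system falls between the two extremes, and what one should measure to find out. A second question is whether the benefit of diversity goes beyond deciding who is hired. When firms want different things, we would like applicants to end up at the \emph{right firms}.

We answer both questions. Errors in our model have an arbitrary joint distribution across firms, and each firm has its own true value for each applicant. We judge the whole matching by how far it is from stable under those true values.
\begin{itemize}
\item First, we give a necessary and sufficient condition, with no assumption on the error distribution, for the outcome to be nearly stable whatever the preferences. After each firm's error is shifted by a suitable constant, the largest error in every sizable coalition of firms must concentrate at the same point.
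\item Second, for Gaussian errors the condition reduces to the variance of one maximum, and it governs each common-value market, not just the worst one. If the variance vanishes, the best applicants are hired. If it stays positive, applicants of every value, however low, are hired with probability bounded away from zero.
\item Third, for nonnegatively correlated Gaussian errors the condition is elementary. Let $s_f$ be firm $f$'s share of positions and $\Sigma$ the error covariance. The market corrects its errors exactly when
\[
H=\sum_{f,f'}s_fs_{f'}\Sigma_{ff'}\longrightarrow0 .
\]
Thus a market in which nobody pools any scores finds the truth precisely when averaging all of the scores would.
\end{itemize}

\subsection{Overview of Model}

We work in the continuum framework of \citet{azevedo2016}. Firms rank applicants by true value plus error, applicants know their own preferences, and the outcome is stable for these rankings. We then draw two applicants at random. If the second would rather have the first one's job, and that employer truly values the second more, we record the difference in value. The expected record is the \emph{true instability} of the matching.

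\paragraph{Scope.} As in \citet{peng2023}, firms act on their scores and draw no inferences from one another's decisions. The distribution of errors does not depend on the applicant. Errors that are tied to an applicant's type, such as a bias shared by all firms, are outside our guarantees.

\subsection{Overview of Theoretical Results and Comparison to Past Work}

\paragraph{Arbitrary errors.} The closest earlier result is that of \citet{peng2024}, who extend the polyculture theorem to arbitrary applicant preferences. They assume independent errors and a large set of small firms that agree on true values, and their conclusions concern who matches within that set. Theorem~\ref{thm:general} drops these assumptions, controls where applicants are placed, and has a converse.

\paragraph{Gaussian errors.} Theorems~\ref{thm:gauss} and~\ref{thm:average} cover the whole range from monoculture to polyculture. With nonnegative covariances and variances at most $\sigma^2$, true instability is $O(\sigma/\sqrt{\log(\sigma^2/H)})$ in every economy, and this order is attained. If firms buy scores from equally accurate vendors whose errors are independent, $H/\sigma^2$ is the Herfindahl index of the vendors' shares of positions. Some restriction on signs is needed: we exhibit a market that fails although typical pairs of firms are almost uncorrelated and the average score is exact.

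\paragraph{An Extension: Finite Markets.} A continuum model gives every firm infinitely many hires. Theorem~\ref{thm:finite} shows that our guarantee also holds with high probability in finite markets, including one-to-one markets, for all stable matchings at once.

\section{Model and Preliminaries}\label{sec:model}

There is a unit mass of applicants and a set of firms $\FF=\{1,\dots,m\}$. Firm $f$ has capacity $Ss_f$, where $S\in(0,1)$ and the \emph{shares} $s_f>0$ sum to one. Write $s(B)=\sum_{f\in B}s_f$. An applicant's \emph{type} is $\theta=(v,\succ)$. Here $v\in\RR^m$ lists the firms' true values for her, and $\succ$ is her strict ranking of the firms, with being unmatched ($\emptyset$) ranked last. Types have an arbitrary distribution.

Independently of her type, each applicant draws an error vector $X\in\RR^m$ from a joint distribution $\DD$. Her \emph{estimated value} at $f$ is $v_f+X_f$. Monoculture is the case $X_1=\dots=X_m$, and polyculture is the case of i.i.d.\ coordinates. To rule out ties, we assume that the population distribution of each estimated value has no atoms. An \emph{economy} consists of $\DD$, $s$, $S$, and the distribution of types.

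\subsection{Cutoffs and true instability}

Given cutoffs $P\in\RR^m$, an applicant can \emph{afford} $f$ if $v_f+X_f\ge P_f$, and she demands her favorite affordable firm. Cutoffs are \emph{market clearing} if each firm's demand equals its capacity. Such cutoffs exist, and the matchings they induce are exactly the matchings that are stable for the estimated values \citep{azevedo2016}. We call these simply \emph{stable}. An applicant \emph{envies} $f$ if she prefers $f$ to her match, that is, if she can afford neither $f$ nor any firm she ranks above $f$.

Let $\gap(x)=\min\{1,\max\{x,0\}\}$. This function is nondecreasing and subadditive.

\begin{definition}[True Instability]
Draw two applicants independently, with types $(v,\succ)$ and $(v',\succ')$ and with matches $J$ and $J'$ under $\mu$. Then
\[
\Inst(\mu)=\EE\big[\mathbf 1\{J\succ'J'\}\,\gap(v'_J-v_J)\big],
\]
where the term is zero if $J=\emptyset$. Let $\Inst^*(\DD,s)$ be the supremum of $\Inst(\mu)$ over all stable matchings of all economies with error distribution $\DD$ and shares $s$.
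\end{definition}

So $\Inst(\mu)$ is the fraction of applicant--position pairs that block $\mu$ under true preferences, weighted by the firm's gain. It is zero when there are no errors.

An economy has \emph{common values} if $v_1=\dots=v_m$ for every applicant. We then write $v$ for this number and $\eta$ for its distribution, which we take to be atomless with connected support. Rankings may depend on $v$. Define $v_S$ by $\eta((v_S,\infty))=S$. The probability that an applicant of value $v$ is matched is
\[
p(v)=\Pr\big[v+\max_f(X_f-P_f)\ge0\big],
\]
which is nondecreasing in $v$. A sequence of stable matchings with fixed $\eta$ and $S$ \emph{selects perfectly} if $p(v)\to0$ for all $v<v_S$ and $p(v)\to1$ for all $v>v_S$. This is the wisdom of crowds in the sense of \citet{peng2023}.

\subsection{Preliminary Analysis}

For \emph{offsets} $T\in\RR^m$ and a nonempty coalition $B\subseteq\FF$, let
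\[
M_B(T)=\max_{f\in B}\,(X_f-T_f).
\]
Think of $T_f$ as the error that it typically takes to be hired by $f$. Then $Q_f=P_f-T_f$ is the standard that $f$ implicitly applies to true values. The matching can go wrong by hiring applicants below the standard or by turning away applicants above it. The next lemma expresses both failures through the maxima $M_B$.

\begin{lemma}[Implicit Standards]\label{lem:standards}
Let $\mu$ be stable with cutoffs $P$, let $T\in\RR^m$, and put $Q=P-T$. Let $q_f(\theta)$ be the probability that type $\theta=(v,\succ)$ envies $f$.
\begin{enumerate}
\item[(i)] $\displaystyle \Inst(\mu)\le\EE\gap(M_\FF(T))+\sup_\theta\sum_fs_f\,q_f(\theta)\gap(v_f-Q_f).$
\item[(ii)] If $B\neq\emptyset$ and every $f\in B$ has $q_f(\theta)>u$ and $v_f-Q_f\ge\delta$, then $\Pr[M_B(T)<-\delta]>u$.
\end{enumerate}
\end{lemma}

Vanishing instability is at least as demanding as perfect selection.

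\begin{proposition}\label{prop:selection}
In common-value economies with fixed $\eta$ and $S$, any sequence of stable matchings with $\Inst\to0$ selects perfectly.
\end{proposition}

\subsection{Coalition-Concentrating Errors}

\begin{definition}[Coalition Index]
Call $\epsilon\in(0,1]$ \emph{admissible} for $(\DD,s)$ if there are offsets $T$ such that
\[
\Pr\big[\,|M_B(T)|>\epsilon\,\big]\le\epsilon\qquad\text{for every $B\subseteq\FF$ with $s(B)\ge\epsilon$.}
\]
The \emph{coalition index} $\Delta(\DD,s)$ is the infimum of the admissible $\epsilon$.
\end{definition}

The index involves neither preferences nor cutoffs. Under monoculture it measures the spread of the shared error, whatever $m$ is. Under polyculture with constant offsets, $M_\FF$ is the recentered maximum order statistic studied by \citet{peng2023}. In general, smaller coalitions must be checked too.

\begin{example}\label{ex:coin}
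There are two firms of equal size. A fair coin picks one firm to have error $-1$, and the other has error $0$. The largest error is always $0$, but $\Delta=1/2$. Each firm underrates half of the applicants, and the other firm cannot make this up to an applicant who prefers the first.
\end{example}

\section{Main Results: When the Market Corrects Errors}\label{sec:results}

\subsection{Arbitrary errors}

\begin{theorem}[Wisdom of Correlated Crowds]\label{thm:general}
For every number of firms, all shares $s$, and every joint error distribution $\DD$,
\[
\frac{\Delta(\DD,s)^4}{200}\;\le\;\Inst^*(\DD,s)\;\le\;4\,\Delta(\DD,s).
\]
The lower bound holds even if the supremum is restricted to economies in which all firms agree on true values.
\end{theorem}

Along any sequence of markets, then, errors are corrected for all preferences if and only if $\Delta\to0$. The proof of the upper bound applies to each type of the second applicant separately, so no group of applicants bears a disproportionate amount of justified envy.

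\paragraph{Intuition for Theorem~\ref{thm:general}.} If $M_\FF$ is rarely much above zero, luck rarely lifts an applicant over a standard that she clearly misses. If $M_B$ is rarely much below zero, an applicant who clearly meets the standards of a sizable coalition $B$ almost always gets an offer from one of its members. For the converse, we start with nearly identical applicants, whose cutoffs supply the offsets. If some coalition's maximum often falls short, we add a few stronger applicants who favor that coalition, and they are often passed over.

The theorem also identifies what remains when correction is incomplete. Suppose $X=Z+Y$, with $Z$ independent of $Y$. We may regard $v+Z$ as the true value, so the outcome has instability at most four times the coalition index of $Y$, \emph{measured with respect to $v+Z$}. For instance, take many firms of equal size whose Gaussian errors have variance $\sigma^2$ and pairwise correlation $\rho\ge0$. With common values, they hire in the limit the same applicants as a monoculture with error variance $\rho\sigma^2$.

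\subsection{Gaussian errors}

Now let $X$ be a centered Gaussian vector with covariance $\Sigma$, possibly singular. Nonzero means would only shift the cutoffs. Here there is a natural choice of offsets.

\begin{definition}[Balanced Offsets]
Offsets $T^*$ are \emph{balanced} if ties can be broken, possibly at random, so that the maximizer $I$ of $X_f-T^*_f$ satisfies $\Pr[I=f]=s_f$ for all $f$. Write $M^*=M_\FF(T^*)$. The \emph{market variance} is $V=\Var(M^*)$.
\end{definition}

Balanced offsets exist and can be found by minimizing the convex function $\EE M_\FF(T)+\sum_fs_fT_f$ (Lemma~\ref{lem:balanced}). So $V$ can be computed from $\Sigma$ and $s$ alone. Our results hold for any choice of balanced offsets.

\begin{theorem}[One Variance Decides]\label{thm:gauss}
Let the errors be Gaussian with arbitrary covariance.
\begin{enumerate}
\item[(i)] There is a universal constant $C$ such that $\Inst^*(\DD,s)\le C\sqrt V$.
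\item[(ii)] Fix $\eta$, $S$, and $\sigma$. Consider any sequence of common-value economies with all error variances at most $\sigma^2$, and any stable matchings of them. If $V\to0$, they select perfectly. Conversely, if $p(v_0)\to0$ for even one $v_0\in\RR$, then $V\to0$.
\end{enumerate}
\end{theorem}

The number of firms, their shares, the covariance, and applicants' rankings may all change along the sequence. Part (ii) says that no pattern of applicant preferences can rescue a market whose variance stays positive. It also says that the easiest task is as hard as the hardest one. If a system of evaluations can screen out very weak applicants in one market, it achieves approximate stability in all markets with those shares.

\paragraph{Intuition for Theorem~\ref{thm:gauss}.} Each $M_B$ is a convex function of Gaussian variables. Its lower tail therefore cannot be more spread out, on the Gaussian scale, than its upper tail. Balance makes $M_B$ equal to $M^*$ with probability at least $s(B)$, and $M_B$ never exceeds $M^*$. So a small $V$ compresses the top of the distribution of $M_B$, and convexity compresses the rest. This excludes the behavior in Example~\ref{ex:coin}.

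\subsection{Nonnegatively correlated errors}

Shared data and shared models typically push errors in the same direction. In this case the market variance is governed by the variance of the average error,
\[
H=\Var\Big(\sum_fs_fX_f\Big)=\sum_{f,f'}s_fs_{f'}\Sigma_{ff'}.
\]

\begin{theorem}[The Market and the Average]\label{thm:average}
Let the errors be Gaussian with $0\le\Sigma_{ff'}\le\sigma^2$ for all $f,f'$, and suppose $0<H<\sigma^2$. Then
\[
H\;\le\;V\;\le\;\frac{\pi\sigma^2}{\log(\sigma^2/H)},
\qquad\text{and hence}\qquad
\Inst^*(\DD,s)\le\frac{C\sqrt\pi\,\sigma}{\sqrt{\log(\sigma^2/H)}}.
\]
The inequality $H\le V$ holds for every covariance matrix.
\end{theorem}

These bounds do not involve the number of firms or any structure in $\Sigma$ other than its signs. Combining them with Theorem~\ref{thm:gauss} gives our most concrete conclusion.

\begin{corollary}\label{cor:main}
Fix $\eta$, $S$, and $\sigma$, and take any sequence of shares and Gaussian error distributions with $0\le\Sigma_{ff'}\le\sigma^2$. The following are equivalent:
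\begin{enumerate}
\item[(a)] $H\to0$;
\item[(b)] true instability tends to zero, uniformly over the preferences of both sides;
\item[(c)] every corresponding sequence of common-value stable matchings selects perfectly;
\item[(d)] some such sequence selects perfectly.
\end{enumerate}
\end{corollary}

\paragraph{Intuition for Theorem~\ref{thm:average}.} Draw two error vectors whose underlying Gaussians have correlation $r$, and find the maximizing firm in each. Let $K(r)$ be the expected covariance between these two firms. Then $K(0)=H$ and $V=\int_0^1K(r)\,dr$. The key is to look at \emph{negative} $r$. Convexity of the maximum makes $K$ nondecreasing there, and the sign assumption keeps it nonnegative. So $K$ lies between $0$ and $H$ on all of $[-1,0]$. A bounded analytic function that is this small on a segment must also be small at positive $r$, except close to $1$.

\begin{example}[The Rate is Optimal]\label{ex:rate}
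Take $m$ firms of equal size with independent $N(0,\sigma^2)$ errors, so that $H=\sigma^2/m$. For large $m$, there is an economy with $\Inst\ge c\sigma/\sqrt{\log m}$, where $c>0$ is universal (Appendix~\ref{app:examples}). The market thus succeeds in the same circumstances as the average but converges far more slowly, since the average has error $\sigma/\sqrt m$.
\end{example}

\begin{example}[Signs Matter]\label{ex:cube}
Index firms of equal size by $f\in\{-1,1\}^k$, and let $X_f=k^{-1/2}\sum_jf_j\xi_j$ for independent standard Gaussians $\xi_j$. Then $H=0$, and the correlation between two random firms has mean square $1/k$. Zero offsets are balanced, and $M^*=k^{-1/2}\sum_j|\xi_j|$ has variance $1-2/\pi$ for every $k$. By Theorem~\ref{thm:gauss}(ii), selection is never perfect. The firms share no common bias. What they share is how strongly they disagree about a given applicant, and the market rewards applicants who provoke disagreement.
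\end{example}

\section{An Extension: Finite Markets}\label{sec:finite}

\subsection{Model setup}

There are now $n$ applicants with arbitrary fixed types, whose values lie in $[0,1]^m$. Their error vectors are drawn independently from $\DD$. Firms have positive integer capacities that sum to at most $n$, and $s$ is again the vector of shares. A matching is stable if no applicant prefers to her match a firm that has a vacancy or employs someone of lower estimated value \citep{gale1962}. For a realized matching, $\Inst$ is defined as before by drawing two of the $n$ applicants uniformly and independently.

\subsection{Analysis}

Cutoffs are now random. When capacities are small, they depend on the errors of the very applicants whose outcomes we want to control. We handle this by treating all possible standards at once.

\begin{theorem}[Finite Markets]\label{thm:finite}
Let $\epsilon\in(0,1]$, and suppose $\Delta(\DD,s)<(\epsilon/24)^{1/\epsilon}$. With probability at least $1-2^{-n}$, every stable matching $\mu$ satisfies $\Inst(\mu)\le6\epsilon$.
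\end{theorem}

By Theorems~\ref{thm:general}--\ref{thm:average}, $H\to0$ implies $\Delta\to0$ for nonnegatively correlated Gaussian errors of bounded variance. So $H\to0$ suffices even when each firm hires one person, and it does not matter which side proposes.

\section{Extended Related Work}

\paragraph{Algorithmic monoculture.} We take from \citet{peng2023,peng2024} the model of estimated values and the insight that outcomes depend on an applicant's largest error. \citet{peng2023} name heterogeneous firm preferences and small capacities as matters their model leaves out; Theorems~\ref{thm:general} and~\ref{thm:finite} address both for the question of error correction. \citet{peng2024} also show that independent long-tailed errors are amplified, so no criterion based only on covariances can hold for all distributions. \citet{kim2025} simulate markets in which firms use correlated language models. \citet{hedden2026} argue that a monoculture built by ensembling can match or beat polyculture. Corollary~\ref{cor:main} and Example~\ref{ex:rate} give a precise comparison in the Gaussian case. \citet{kleinberg2026} bound the price of anarchy when firms choose their sources of advice, a choice that we take as given.

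\paragraph{Matching markets.} \citet{castera2025} study intermediate correlation through one-parameter families of copulas. They derive comparative statics for applicants' ranks and for inequality between groups. Our question is whether the matching is right according to true values. Measuring instability by the proportion of blocking pairs follows \citet{eriksson2008}.

\paragraph{Gaussian maxima.} Vanishing of $V$ is \emph{superconcentration} in the sense of \citet{chatterjee2008}, from whom we take the representation of the variance through the maximizers of correlated copies. Logarithmic variance bounds are usually derived by hypercontractivity, under additional structure such as a cover of the index set by clusters with limited overlap \citep{chatterjee2008,tanguy2015}. Theorem~\ref{thm:average} needs only nonnegative covariances. Applying complex analysis to a Hermite power series is an idea of \citet{de2022}, who used it for correlation inequalities. Using Ehrhard's inequality to bound the lower tail of a convex function by its upper deviations is due to \citet{paouris2018}. Balanced offsets are the standard dual variables of semi-discrete optimal transport \citep{aurenhammer1998}.

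\section{Conclusion}

Whether a matching market corrects firms' errors for all preferences depends on a single index of the joint error distribution and the firms' sizes. For nonnegatively correlated Gaussian errors, the test is whether the average covariance between two positions vanishes. This quantity can be estimated by auditing pairs of firms, without knowing any applicant's preferences. Passing the test yields approximately the right matching, and not merely the right set of hires.

We do not know the best exponent in Theorem~\ref{thm:general}, and the threshold in Theorem~\ref{thm:finite} is surely conservative. It also remains to understand firms that adjust their rankings for the winner's curse, and errors whose correlation differs across groups of applicants.

{\small
\begin{thebibliography}{99}
\bibitem[Aurenhammer et~al.(1998)]{aurenhammer1998} F.~Aurenhammer, F.~Hoffmann, and B.~Aronov. Minkowski-type theorems and least-squares clustering. \emph{Algorithmica}, 20, 1998.
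\bibitem[Azevedo and Leshno(2016)]{azevedo2016} E.~Azevedo and J.~Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 124(5), 2016.
\bibitem[Bogachev(1998)]{bogachev1998} V.~Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem[Bommasani et~al.(2022)]{bommasani2022} R.~Bommasani, K.~Creel, A.~Kumar, D.~Jurafsky, and P.~Liang. Picking on the same person: Does algorithmic monoculture lead to outcome homogenization? \emph{NeurIPS}, 2022.
\bibitem[Bommasani et~al.(2026)]{bommasani2026} R.~Bommasani, S.~Bana, K.~Creel, D.~Jurafsky, and P.~Liang. Algorithmic monocultures in hiring. arXiv:2605.27371, 2026.
\bibitem[Castera et~al.(2025)]{castera2025} R.~Castera, P.~Loiseau, and B.~Pradelski. Correlation of rankings in matching markets. arXiv:2512.05304, 2025.
\bibitem[Chatterjee(2008)]{chatterjee2008} S.~Chatterjee. Chaos, concentration, and multiple valleys. arXiv:0810.4221, 2008.
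\bibitem[De et~al.(2022)]{de2022} A.~De, S.~Nadimpalli, and R.~Servedio. Quantitative correlation inequalities via extremal power series. \emph{Probability Theory and Related Fields}, 183, 2022.
\bibitem[Ehrhard(1983)]{ehrhard1983} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Mathematica Scandinavica}, 53, 1983.
\bibitem[Eriksson and H\"aggstr\"om(2008)]{eriksson2008} K.~Eriksson and O.~H\"aggstr\"om. Instability of matchings in decentralized markets with various preference structures. \emph{International Journal of Game Theory}, 36, 2008.
\bibitem[Gale and Shapley(1962)]{gale1962} D.~Gale and L.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.
\bibitem[Hedden and Raghavan(2026)]{hedden2026} B.~Hedden and M.~Raghavan. Algorithmic monoculture and its critics. arXiv:2604.06047, 2026.
\bibitem[Kim et~al.(2025)]{kim2025} E.~Kim, A.~Garg, K.~Peng, and N.~Garg. Correlated errors in large language models. arXiv:2506.07962, 2025.
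\bibitem[Kleinberg and Raghavan(2021)]{kleinberg2021} J.~Kleinberg and M.~Raghavan. Algorithmic monoculture and social welfare. \emph{PNAS}, 118(22), 2021.
\bibitem[Kleinberg et~al.(2026)]{kleinberg2026} R.~Kleinberg, E.~Sinanaj, and \'E.~Tardos. Price of anarchy of algorithmic monoculture. arXiv:2604.00444, 2026.
\bibitem[Paouris and Valettas(2018)]{paouris2018} G.~Paouris and P.~Valettas. A Gaussian small deviation inequality for convex functions. \emph{Annals of Probability}, 46(3), 2018.
\bibitem[Peng and Garg(2023)]{peng2023} K.~Peng and N.~Garg. Monoculture in matching markets. arXiv:2312.09841, 2023.
\bibitem[Peng and Garg(2024)]{peng2024} K.~Peng and N.~Garg. Wisdom and foolishness of noisy matching markets. arXiv:2402.16771, 2024.
\bibitem[Tanguy(2015)]{tanguy2015} K.~Tanguy. Some superconcentration inequalities for extrema of stationary Gaussian processes. arXiv:1503.06563, 2015.
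\end{thebibliography}
}

\appendix

\section{Preliminary Results}

\subsection{Observations About Instability}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:standards}}]
An applicant hired by $J$ has $v_J+X_J\ge P_J$, so $Q_J-v_J\le X_J-T_J\le M_\FF(T)$. Hence
\[
\gap(v'_J-v_J)\le\gap(M_\FF(T))+\gap(v'_J-Q_J).
\]
The firm $J$ is independent of the second applicant, and $\Pr[J=f]=Ss_f\le s_f$. Multiplying by $\mathbf 1\{J\succ'J'\}$ and taking expectations gives (i).

For (ii), consider the member of $B$ that $\theta$ ranks lowest. She envies it with probability greater than $u$, and when she does, she can afford no member of $B$. In that event $X_f-T_f<Q_f-v_f\le-\delta$ for all $f\in B$.
\end{proof}

An unmatched applicant envies every firm. With common values, it follows that
\begin{equation}\label{eq:inversions}
\Inst(\mu)\ge\iint p(v)\,(1-p(v'))\gap(v'-v)\,d\eta(v)\,d\eta(v').
\end{equation}

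\begin{proof}[\textbf{Proof of Proposition~\ref{prop:selection}}]
Let $e$ be the mass of matched applicants with value below $v_S$. By market clearing, $e$ is also the mass of unmatched applicants with value above $v_S$. Given $e_0>0$, choose $h>0$ with $\eta([v_S-h,v_S])\le e_0/2$. If $e\ge e_0$, then \eqref{eq:inversions} gives $\Inst\ge(e_0^2/2)\gap(h)$. Therefore $e\to0$.

For $v<v_S$, monotonicity gives $p(v)\,\eta((v,v_S))\le e$. Also $\eta((v,v_S))>0$, because $v_S$ is interior to the connected support. So $p(v)\to0$. The case $v>v_S$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:uniform}
If $S=1/2$ and common values are uniform on $[0,\gamma]$ with $\gamma\le1$, every stable matching has $\Inst\ge\gamma\,p(0)/48$.
\end{lemma}

\begin{proof}
Use $p(v)\ge p(0)$ in \eqref{eq:inversions} and integrate over $v$ to get
\[
\Inst\ge\frac{p(0)}{2\gamma^2}\int_0^\gamma(1-p(x))\,x^2\,dx .
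\]
The function $1-p$ takes values in $[0,1]$ and has integral $\gamma/2$. So the last integral is at least $\int_0^{\gamma/2}x^2dx=\gamma^3/24$.
\end{proof}

\begin{lemma}\label{lem:entry}
Suppose $P^0$ clears a market, and a further mass of applicants with atomless estimated values enters while capacities stay fixed. Then some $P\ge P^0$ clears the enlarged market.
\end{lemma}

\begin{proof}
Consider the set of $P\ge P^0$ at which every firm's demand is at least its capacity. It contains $P^0$. It is closed because demand is continuous, and bounded because the demand for $f$ tends to zero as $P_f\to\infty$. Choose $P$ in this set to maximize $\sum_fP_f$. If some firm had excess demand, we could raise its cutoff slightly. This lowers no other firm's demand, so we would remain in the set, a contradiction.
\end{proof}

\subsection{Observations About Gaussian Maxima}

Write $X_f=\langle a_f,\xi\rangle$, where $\xi$ is a standard Gaussian vector and $\langle a_f,a_{f'}\rangle=\Sigma_{ff'}$. Every $M_B(T)$ is a convex function of $\xi$, and it is $\sigma$-Lipschitz if all variances are at most $\sigma^2$. Gaussian concentration then says that $M_B(T)$ exceeds its median by more than $t$ with probability at most $e^{-t^2/2\sigma^2}$, and likewise below the median \citep{bogachev1998}. Let $\Phi$ be the standard normal distribution function.

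\begin{lemma}\label{lem:balanced}
The function $G(T)=\EE M_\FF(T)+\sum_fs_fT_f$ attains its minimum, and every minimizer is balanced.
\end{lemma}

\begin{proof}
The function $G$ is continuous and is unchanged by adding a constant to all offsets. It satisfies $G(T)\ge\sum_fs_f(T_f-\min_{f'}T_{f'})$, so the minimum is attained. At a minimizer, let $\mathcal A\subseteq\FF$ be the random set of maximizers of $X_f-T_f$. The one-sided derivative of $G$ in direction $-\mathbf 1_B$ is $\Pr[\mathcal A\cap B\ne\emptyset]-s(B)$, and it must be nonnegative for every $B$. By the fractional form of Hall's theorem, there is a randomized choice $I\in\mathcal A$ with distribution $s$.
\end{proof}

Ehrhard's inequality \citep{ehrhard1983} states that for convex sets $A,A'$ of positive Gaussian measure and $\lambda\in(0,1)$,
\[
\Phi^{-1}\big(\Pr[\xi\in\lambda A+(1-\lambda)A']\big)\ge\lambda\,\Phi^{-1}(\Pr[\xi\in A])+(1-\lambda)\,\Phi^{-1}(\Pr[\xi\in A']).
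\]

\begin{lemma}\label{lem:quantile}
Let $N$ be a convex function of $\xi$, and put $\psi(z)=\inf\{t:\Pr[N\le t]\ge\Phi(z)\}$. Then $N$ is distributed as $\psi(Z)$ for a standard normal $Z$, and:
\begin{enumerate}
\item[(i)] $\Pr[N\le t]\ge\Phi(z)$ implies $\psi(z)\le t$, while $\Pr[N\ge t]>1-\Phi(z)$ implies $\psi(z)\ge t$;
\item[(ii)] for $z_0\le z_1<z_2$,
\[
0\le\psi(z_1)-\psi(z_0)\le\frac{z_1-z_0}{z_2-z_1}\,\big(\psi(z_2)-\psi(z_1)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All but the last inequality are basic properties of quantiles. The convex sets $\{N\le\psi(z)\}$ and $\{N\le\psi(z')\}$ have measures at least $\Phi(z)$ and $\Phi(z')$. Their $\lambda$-combination is contained in $\{N\le\lambda\psi(z)+(1-\lambda)\psi(z')\}$. By Ehrhard's inequality, $\psi$ is therefore convex, which gives (ii).
\end{proof}

\section{Proofs for Section~\ref{sec:results}}

\subsection{Proof of Theorem~\ref{thm:general}}

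\paragraph{Upper bound.} Let $\epsilon$ be admissible with offsets $T$, and use the notation of Lemma~\ref{lem:standards}. Taking $B=\FF$ in the definition gives $\EE\gap(M_\FF(T))\le2\epsilon$. Fix a type $\theta$, and let
\[
B=\{f:q_f(\theta)>\epsilon\text{ and }v_f-Q_f>\epsilon\}.
\]
If $s(B)\ge\epsilon$, Lemma~\ref{lem:standards}(ii) would contradict admissibility. So $s(B)<\epsilon$. Each $f\notin B$ has $q_f(\theta)\gap(v_f-Q_f)\le\epsilon$. The sum in Lemma~\ref{lem:standards}(i) is thus at most $2\epsilon$, and $\Inst(\mu)\le4\epsilon$.

\paragraph{Lower bound.} Let $\iota$ be the supremum of $\Inst$ over economies in which firms agree on values. Since $\Delta\le1$, it suffices to show that every $\epsilon\in(0,1]$ with $\iota<\epsilon^4/200$ is admissible.

Take $S=1/2$, common values uniform on $[0,\epsilon/2]$, and any rankings. Let $P^0$ be market-clearing cutoffs, and use the offsets $T=P^0$. Then $p(0)=\Pr[M_\FF(T)\ge0]$. By Lemma~\ref{lem:uniform}, every coalition $B$ satisfies
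\begin{equation}\label{eq:upper-tail}
\Pr[M_B(T)>\epsilon]\le p(0)\le96\,\iota/\epsilon<\epsilon/2 .
\end{equation}

Suppose that some $B$ with $s(B)\ge\epsilon$ has $\Pr[M_B(T)<-\epsilon]>\epsilon/2$. Add a mass $\epsilon/4$ of new applicants, with common values uniform on $[3\epsilon/4,\epsilon]$, who rank $B$ above all other firms. By Lemma~\ref{lem:entry}, the enlarged market clears at some $P\ge P^0$.

A new applicant with $M_B(T)<-\epsilon$ can afford no member of $B$, so she envies all of them. Such applicants have mass at least $\epsilon^2/8$. The firms in $B$ have capacity at least $\epsilon/2$, so they hire a mass of at least $\epsilon/4$ of the original applicants. Every new applicant's value exceeds every original applicant's value by at least $\epsilon/4$. Now rescale all masses by $1/(1+\epsilon/4)$. This gives an economy with the same $\DD$ and $s$ in which
\[
\Inst\ge\frac{1}{(1+\epsilon/4)^2}\cdot\frac\epsilon4\cdot\frac{\epsilon^2}8\cdot\frac\epsilon4\ge\frac{\epsilon^4}{200},
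\]
contrary to the choice of $\epsilon$. So no such $B$ exists. Together with \eqref{eq:upper-tail}, this shows that $\epsilon$ is admissible.\qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

\subsubsection{Theorem~\ref{thm:gauss}(i)}

Shift the balanced offsets by a constant so that $\EE M^*=0$, and write $M_B=M_B(T^*)$. The symbols $C_1,C_2$ denote universal constants.

\begin{lemma}\label{lem:coalition}
Let $\beta\in(0,1]$ and $u\in(0,1)$. If $s(B)\ge\beta$ and $\Pr[M_B\le-\delta]\ge u$, then
\[
\delta\le C_1\sqrt{V/\beta}\;\log(e/\beta)\sqrt{\log(e/u)}.
\]
\end{lemma}

\begin{proof}
Put $x=\sqrt{8V/\beta}$, so that $\Pr[|M^*|>x]\le\beta/8$ by Chebyshev's inequality. We have $M_B\le M^*$, with equality on the event $I\in B$, which has probability at least $\beta$. Hence
\[
\Pr[M_B\ge-x]\ge7\beta/8,\qquad\Pr[M_B\le x]\ge1-\beta/8 .
\]
Apply Lemma~\ref{lem:quantile} to $M_B$ with
\[
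z_0=\min\{\Phi^{-1}(u),0\},\qquad z_1=\Phi^{-1}(1-\beta/4),\qquad z_2=\Phi^{-1}(1-\beta/8).
\]
Part (i) gives $\psi(z_0)\le-\delta$, $\psi(z_1)\ge-x$, and $\psi(z_2)\le x$. Part (ii) then gives
\[
\delta\le x+2x\,\frac{z_1-z_0}{z_2-z_1}.
\]
The Gaussian tail bound yields $0<z_1<z_2\le\sqrt{2\log(8/\beta)}$ and $-z_0\le\sqrt{2\log(1/u)}$. The normal hazard rate at $z\ge0$ is at most $1+z$, and its integral from $z_1$ to $z_2$ is $\log2$. So $z_2-z_1\ge(\log2)/(1+z_2)$. Substituting these estimates proves the lemma.
\end{proof}

Apply Lemma~\ref{lem:standards} with $T=T^*$. The first term in part (i) is at most $\EE|M^*|\le\sqrt V$. For the second, fix $\theta$ and $u\in(0,1)$, and put
\[
d_f=\mathbf 1\{q_f(\theta)>u\}\gap(v_f-Q_f).
\]
For $\beta\in(0,1]$, let $\delta(\beta)$ be the largest $\delta$ with $s(\{f:d_f\ge\delta\})\ge\beta$. If $\delta(\beta)>0$, Lemma~\ref{lem:standards}(ii) shows that $B=\{f:d_f\ge\delta(\beta)\}$ satisfies the hypotheses of Lemma~\ref{lem:coalition} with $\delta=\delta(\beta)$. Since $\beta^{-1/2}\log(e/\beta)$ is integrable on $(0,1)$,
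\[
\sum_fs_fd_f=\int_0^1\delta(\beta)\,d\beta\le C_2\sqrt{V\log(e/u)}.
\]
Integrating over $u\in(0,1)$ turns the left side into $\sum_fs_fq_f(\theta)\gap(v_f-Q_f)$, and the right side into a universal constant times $\sqrt V$.\qed

\subsubsection{Theorem~\ref{thm:gauss}(ii)}

If $V\to0$, perfect selection follows from part (i) and Proposition~\ref{prop:selection}. For the converse, suppose $p(v_0)\to0$. All limits are along the given sequence. Let $P$ be the cutoffs and write $N_B=M_B(P)$, so that $p(v_0)=\Pr[N_\FF\ge-v_0]$.

\paragraph{Step 1: Each sizable coalition concentrates at the market cutoffs.} Fix $\beta\in(0,1]$. We claim that there are a constant $b(\beta)$ and numbers $c_B\ge-b(\beta)$ such that $N_B-c_B\to0$ in probability, uniformly over coalitions with $s(B)\ge\beta$.

Choose $b=b(\beta)>v_0$ with $\eta((b,\infty))\le S\beta/2$. A mass of at least $S\beta$ is hired by $B$, and each of these applicants has $v>b$ or $N_B\ge-b$. Hence $\Pr[N_B\ge-b]\ge S\beta/2$. Let $\psi_B$ be the function of Lemma~\ref{lem:quantile} for $N_B$, and put $z_1=\Phi^{-1}(1-S\beta/4)>0$. Then $c_B:=\psi_B(z_1)\ge-b$.

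Next choose $z_2\to\infty$ with $\Phi(z_2)\le1-p(v_0)$. Since $N_B\le N_\FF$, we have $\psi_B(z_2)\le-v_0$. For any fixed $R\ge z_1$, Lemma~\ref{lem:quantile}(ii) eventually gives
\[
\psi_B(R)-\psi_B(-R)\le\frac{2R\,(b-v_0)}{z_2-R}\longrightarrow0,
\]
uniformly in $B$. As $N_B$ is distributed as $\psi_B(Z)$ and $R$ is arbitrary, the claim follows.

\paragraph{Step 2: Cutoffs and balanced offsets differ by a bounded amount at most firms.} Shift $T^*$ so that $M^*$ has median $0$, and put $d_f=T^*_f-P_f$. Fix $\epsilon\in(0,1/8)$. Choose $L>\max\{0,\,b(\epsilon)+1,\,-v_0\}$ so large that $e^{-(L+v_0)^2/2\sigma^2}\le\epsilon/2$.

Let $B^-=\{f:d_f<-L\}$. If $s(B^-)\ge\epsilon$, then $M^*\ge N_{B^-}+L$, which by Step 1 is positive with probability tending to one. This is incompatible with median $0$. So eventually $s(B^-)<\epsilon$.

Let $B^+=\{f:d_f>L\}$. When $I\in B^+$, we have $N_\FF\ge X_I-P_I=M^*+d_I>M^*+L$. By Gaussian concentration, eventually
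\[
s(B^+)=\Pr[I\in B^+]\le\Pr[N_\FF\ge-v_0]+\Pr[M^*<-v_0-L]\le\epsilon .
\]

\paragraph{Step 3: The balanced maximum concentrates.} Partition $[-L,L]$ into a fixed number $\ell$ of intervals of length at most $\epsilon$. Group the remaining firms by the interval that contains $d_f$, and keep the groups of share at least $\epsilon/\ell$. The kept groups have total share at least $1-3\epsilon$. So with probability at least $1-3\epsilon$, the firm $I$ lies in one of them, and $M^*$ is the largest of the variables $M_B(T^*)$ over kept groups $B$.

For each kept group, $M_B(T^*)$ is within $\epsilon$ of $N_B$ minus a constant. Apply Step 1 with $\beta=\epsilon/\ell$ to these at most $\ell$ groups. It follows that eventually $M^*$ is within $2\epsilon$ of a constant with probability at least $1-4\epsilon>1/2$. That constant is then within $2\epsilon$ of the median $0$. Since $\epsilon$ was arbitrary, $M^*\to0$ in probability. Gaussian concentration makes $(M^*)^2$ uniformly integrable, so $V\to0$.\qed

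\subsection{Proof of Theorem~\ref{thm:average}}

Let $M(x)=\max_f(\langle a_f,x\rangle-T^*_f)$, so that $M^*=M(\xi)$. This function is differentiable almost everywhere. Where it is differentiable, its gradient equals $a_f$ for every maximizing $f$. Hence $\nabla M(\xi)=a_I$ almost surely.

We use standard facts about Hermite expansions \citep[see, e.g.,][]{bogachev1998}. Let $W_k$ be the squared $L^2$ norm of the degree-$k$ component of $M$. The gradient of that component has degree $k-1$ and squared norm $kW_k$. Its Hessian has degree $k-2$ and squared Hilbert--Schmidt norm $k(k-1)W_k$. Let $\xi'$ be an independent copy of $\xi$. Then for $r\in[-1,1]$,
\begin{equation}\label{eq:K}
K(r):=\sum_{k\ge1}kW_kr^{k-1}=\EE\big\langle\nabla M(\xi),\,\nabla M\big(r\xi+\sqrt{1-r^2}\,\xi'\big)\big\rangle .
\end{equation}
In particular,
\[
K(0)=W_1=|\EE a_I|^2=H,\qquad K(1)=\EE|a_I|^2\le\sigma^2,\qquad V=\sum_{k\ge1}W_k=\int_0^1K(r)\,dr .
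\]
This proves $H\le V$ for every covariance. The coefficients of $K$ are nonnegative. So $K$ extends to a function that is holomorphic in the open unit disc, continuous on the closed disc, and bounded there by $\sigma^2$.

\paragraph{Step 1: $0\le K\le H$ on $[-1,0]$.} Both gradients in \eqref{eq:K} belong to $\{a_1,\dots,a_m\}$ almost surely. Since all covariances are nonnegative, $K\ge0$ on $[-1,1]$.

For $t\in(0,1)$, define $M_t(x)=\EE M(tx+\sqrt{1-t^2}\,\xi')$. This function is smooth and convex with bounded Hessian, and its degree-$k$ component is $t^k$ times that of $M$. A product of two positive semidefinite matrices has nonnegative trace, and a component of degree $k-2$ has parity $(-1)^k$. Therefore
\[
0\le\EE\tr\big(\nabla^2M_t(\xi)\,\nabla^2M_t(-\xi)\big)=\sum_{k\ge2}(-1)^kk(k-1)\,t^{2k}W_k=t^4K'(-t^2).
\]
So $K$ is nondecreasing on $[-1,0]$, and $K\le K(0)=H$ there.

\paragraph{Step 2: Passing to positive $r$.} Put $r(\zeta)=\tan^2(\pi\zeta/4)$ on the strip $0\le\operatorname{Re}\zeta\le1$. The identity
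\[
|\tan(x+iy)|^2=\frac{\sin^2x+\sinh^2y}{\cos^2x+\sinh^2y}
\]
shows that $r$ maps the closed strip into the closed unit disc, and its interior into the open disc. Also $r(iy)=-\tanh^2(\pi y/4)\in(-1,0]$. Thus $K(r(\zeta))$ is holomorphic inside the strip and continuous on its closure. It is bounded in modulus by $\sigma^2$ throughout, and by $H$ on the line $\operatorname{Re}\zeta=0$. Hadamard's three-lines theorem gives
\[
K(r(x))\le\sigma^2\,(H/\sigma^2)^{1-x},\qquad 0\le x\le1 .
\]
On $[0,1]$, the function $r$ increases from $0$ to $1$ with $r'(x)=\frac\pi2\tan(\frac{\pi x}4)\sec^2(\frac{\pi x}4)\le\pi$. Hence
\[
V=\int_0^1K(r(x))\,r'(x)\,dx\le\pi\sigma^2\int_0^1(H/\sigma^2)^{1-x}\,dx\le\frac{\pi\sigma^2}{\log(\sigma^2/H)}.
\]
The bound on $\Inst^*$ follows from Theorem~\ref{thm:gauss}(i).\qed

\subsection{Proofs of Corollary~\ref{cor:main} and Example~\ref{ex:rate}}\label{app:examples}

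\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
Theorem~\ref{thm:average} shows that (a) implies (b). (If $H=0$, nonnegativity forces $\Sigma=0$, and there are no errors.) Proposition~\ref{prop:selection} shows that (b) implies (c), and (c) implies (d) because stable matchings exist. Given (d), Theorem~\ref{thm:gauss}(ii) with any $v_0<v_S$ gives $V\to0$. Then $H\le V$ gives (a).
\end{proof}

\begin{proof}[\textbf{Proof of Example~\ref{ex:rate}}]
Let $\gamma=\sigma/\sqrt{\log m}$, with $m$ large enough that $\gamma\le1$. Take $S=1/2$, common values uniform on $[0,\gamma]$, and uniformly random rankings independent of values. By symmetry, the common cutoff $P$ at which half of the applicants match is market clearing. Let $Y=\max_fX_f$, and let $y$ be its median. Since $p(\gamma)\ge1/2$, we have $P-\gamma\le y$. So $p(0)\ge\Pr[Y\ge y+\gamma]$. The variable $\sqrt{2\log m}\,(Y-y)/\sigma$ converges in distribution to a shifted Gumbel law, so this probability has a positive limit that does not depend on $\sigma$. Lemma~\ref{lem:uniform} completes the proof.
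\end{proof}

\section{Proofs for Section~\ref{sec:finite}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:finite}}]
Let $\delta=(\epsilon/24)^{1/\epsilon}\le\epsilon$. Since $\Delta<\delta$, there are offsets $T$ with $\Pr[|M_B(T)|>\epsilon]\le\delta$ whenever $s(B)\ge\epsilon$. Write $v^i$, $X^i$, and $M^i_B$ for the values, errors, and maxima of applicant $i$.

\paragraph{A good event.} Let $\Gamma=\{0,\epsilon,\dots,\lceil1/\epsilon\rceil\epsilon\}$, which has at most $3/\epsilon$ elements. For $R\in\Gamma^m$, list the firms with $v^i_f>R_f+\epsilon$ in $i$'s order of preference. If their total share is at least $\epsilon$, let $B_i(R)$ be the shortest initial segment of this list with share at least $\epsilon$. This set does not depend on any errors.

Call $i$ \emph{$R$-unlucky} if $B_i(R)$ exists and $M^i_{B_i(R)}<-\epsilon$. Call $i$ \emph{lucky} if $M^i_\FF>\epsilon$. Since $m\le n$, we have defined at most $2(3/\epsilon)^n$ properties. Each holds independently across applicants, with probability at most $\delta$. The probability that some property holds for at least $\epsilon n$ applicants is therefore at most
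\[
2\,(3/\epsilon)^n\cdot2^n\delta^{\epsilon n}=2\cdot4^{-n}\le2^{-n}.
\]
Assume from now on that none does.

\paragraph{Every stable matching is good on this event.} Let $\mu$ be stable. Every firm is full, since a firm with a vacancy would block with an unmatched applicant. Let $P_f$ be the lowest estimated value among the hires of $f$, and put $Q=P-T$. Let $R_f$ be the smallest element of $\Gamma$ that is at least $\min\{Q_f,1\}$. Then $R_f\le\max\{Q_f,0\}+\epsilon$.

Suppose $i$ is hired by $f$ and is not lucky. Then $v^i_f\ge P_f-X^i_f\ge Q_f-\epsilon$. Since also $v^i_f\ge0$, we get $v^i_f\ge R_f-2\epsilon$.

For an applicant $j$, let $E_j$ be the set of firms that she envies and that have $v^j_f>R_f+\epsilon$. For $f\in E_j$ we have $R_f<1$, and hence $Q_f\le R_f$. Stability gives $v^j_f+X^j_f\le P_f$, so
\[
X^j_f-T_f\le Q_f-v^j_f<-\epsilon .
\]
The set $E_j$ is an initial segment of the list that defines $B_j(R)$. If $s(E_j)\ge\epsilon$, it therefore contains $B_j(R)$, and $j$ is $R$-unlucky.

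Now consider an ordered pair $(i,j)$ in which $j$ envies $f=\mu(i)$. If $i$ is not lucky and $f\notin E_j$, then $v^j_f-v^i_f\le3\epsilon$. In every other such pair, either $i$ is lucky, or $j$ is $R$-unlucky, or $\mu(i)\in E_j$ with $s(E_j)<\epsilon$. Each of these three cases accounts for at most $\epsilon n^2$ pairs. Hence $\Inst(\mu)\le6\epsilon$.
\end{proof}

\end{document}
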